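\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}
\let\phi=\varphi

\begin{document}

\title{\bf Quantum groupoids from a differential equation in $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This Note gives a short proof of Xu's theorem that every regular triangular
Lie bialgebroid has a quantization. The twistor solves one ordinary
differential equation in $\hbar$, and its associativity follows from the
Jacobi identity and the triangle inequality. No symplectic connection, Weyl
bundle or formality theorem is used. We also reprove that the classical limit
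of a quantum groupoid is a Lie bialgebroid, by recognizing its differential as
a Bockstein operator.
\end{abstract}

\noindent{\bf Groupo\"{\i}des quantiques et \'equation diff\'erentielle en $\hbar$}

\medskip\noindent{\bf R\'esum\'e}
Nous donnons une preuve courte du th\'eor\`eme de Xu sur la quantification des
big\'ebro\"{\i}des de Lie triangulaires r\'eguli\`eres. Le twisteur s'obtient
en r\'esolvant une seule \'equation diff\'erentielle en $\hbar$. Nous
retrouvons aussi la limite classique d'un groupo\"{\i}de quantique au moyen
d'un op\'erateur de Bockstein.

\section{Introduction}

Star-products and quantized enveloping algebras both give examples of quantum
groupoids, the deformations of enveloping algebras of Lie algebroids
introduced by Xu \cite{X1}. He stated three theorems about them: a
star-product defines a quantum groupoid (Theorem~A), the classical limit of a
quantum groupoid is a Lie bialgebroid (Theorem~B), and every regular
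triangular Lie bialgebroid is such a limit (Theorem~C). The last one contains
the existence of star-products on symplectic manifolds. Our main aim is a
simpler proof of it, and we prove the other two along the way.

The idea is easiest to see for a symplectic form
$\omega=\sum df_i\wedge dg_i$. Put $D_fa=(f*a-a*f)/\hbar$ and consider the
equation
\[
2\,\frac{d}{d\hbar}(a*b)=\sum_i\bigl(D_{f_i}a*D_{g_i}b-D_{g_i}a*D_{f_i}b\bigr)
\]
for an unknown product $*$. It can be solved order by order. If $*$ is
associative, the right side is a sum of cup products of derivations, hence a
Hochschild cocycle. For this reason the associator of a solution obeys a
homogeneous linear equation, and we will see that this forces it to vanish.
The functions $f_i,g_i$ enter only through the pairing
$\sum(uf_i\,vg_i-ug_i\,vf_i)$ of differential operators $u,v$ without constant
term. A pairing with the same properties exists for every closed $2$-form on
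every Lie algebroid, so the argument works in general.

The proof of Theorem~C indicated in \cite{X1} (see \cite{X2,NT}, and
\cite{ESW} for Lie algebras) follows Fedosov \cite{F}. One chooses a symplectic
connection, lifts it to the Weyl bundle, makes it flat by a nonlinear
recursion, finds the flat sections by a second recursion, and extracts a
twistor from their product. Here the only recursion for the quantization is
the one for the twistor itself. Of Fedosov's tools we keep only the formal
Poincar\'e lemma, applied once, to $\omega$. Calaque \cite{C} removed the
regularity assumption by using Kontsevich's formality theorem, and Cren,
Lescure and Mohsen \cite{CLM} recently obtained star-products from symplectic
Lie algebroids by means of Toeplitz operators.

Several of our ideas have precedents. Deformations along cup products of
commuting derivations go back to Gerstenhaber \cite{G}. The closest method is
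that of Sharapov and Skvortsov \cite{SS1,SS2}, who construct deformations from
differential equations in the parameter, use cup products for this purpose, and
check associativity through linear equations for the defect. The
$\hbar$-derivative of a given symplectic star-product was related to its
characteristic class by Weinstein and Xu \cite{WX}. Killing obstructions by a
homogeneity argument is the strategy of De Wilde and Lecomte \cite{DL}. Our
proof of Theorem~B replaces the second-order expansions of \cite{X2} by the
cobar complex, used for Lie algebras by Drinfeld \cite{D2}. It is analogous to
the way the Poisson differential arises in Brylinski's spectral sequence
\cite{B}.

\section{Hopf algebroids and twistors}

We work over $k=\mathbb R$ or $\mathbb C$, with the definitions of \cite{X1}.
In particular no antipode is required.

\begin{defi}
A Hopf algebroid consists of algebras $H$ and $R$, a homomorphism
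$\alpha:R\to H$ and an anti-homomorphism $\beta:R\to H$ with commuting images,
and a coassociative co-product $\Delta:H\to H\ot_RH$ with co-unit
$\epsilon:H\to R$. Here $H$ is a bimodule by
$r\cdot u\cdot s=\alpha(r)\beta(s)u$. The maps $\Delta$ and $\epsilon$ are
bimodule maps, $\Delta1=1\ot1$, $\epsilon1=1$, and
\begin{equation}\label{eq:compat}
\Delta(u)\bigl(\beta(r)\ot1-1\ot\alpha(r)\bigr)=0,\qquad
\Delta(uv)=\Delta(u)\Delta(v).
\end{equation}
\end{defi}

From now on $A\to P$ is a Lie algebroid with anchor $\rho$, $R=C^\infty(P)$,
and $U=UA$ is the enveloping algebra, filtered by the order:
$R=U_0\subset U_1\subset\cdots$. It is a co-commutative Hopf algebroid, with
$\alpha=\beta$ the inclusion, $\Delta X=X\ot1+1\ot X$ for $X\in\Gamma(A)$, and
$\epsilon(u)$ the value of $u$ on the function $1$. We have $U=R\oplus U_+$,
where $U_+=\ker\epsilon$ is a left ideal. The Poincar\'e--Birkhoff--Witt
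theorem \cite{R} says that $U_m/U_{m-1}=\Gamma(S^mA)$. Hence
$U\cong\bigoplus_m\Gamma(S^mA)$ as a left $R$-module. Tensor powers $U^{\ot n}$
are taken over $R$, $\sigma$ is the flip of $U^{\ot2}$, and $X\wedge Y$ is
identified with $X\ot Y-Y\ot X$.

\begin{defi}
A quantum groupoid is a Hopf algebroid structure over $k[[\hbar]]$ on
$H=U[[\hbar]]$ and $R_\hbar=R[[\hbar]]$, with the same units, which reduces
modulo $\hbar$ to that of $U$.
\end{defi}

Tensor products over $R_\hbar$ are $\hbar$-adically completed. We write $C^n$
for the $n$-th tensor power of the bimodule $H$, so that $C^0=R_\hbar$ and
$C^n/\hbar C^n=U^{\ot n}$. We will use the following standard fact twice.

\begin{lem}\label{lem:nak}
A map $M\to N$ of complete separated $k[[\hbar]]$-modules is bijective if it is
bijective modulo $\hbar$ and $N$ is torsion free.
\end{lem}
\begin{proof}
It is onto by successive approximation. An element of the kernel is $\hbar$
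times another one, so it lies in $\bigcap\hbar^nM=0$.
\end{proof}

Since $U$ need not act faithfully on functions, we let it act on
indeterminates $a,b,c,\dots$ instead. Let
\[
\F=S_R(Ua\oplus Ub\oplus Uc\oplus\cdots)
\]
be the commutative algebra of differential polynomials in them. It is a
$U$-module on which $\Gamma(A)$ acts by derivations. An element
$\sum u_1\ot\cdots\ot u_n$ of $U^{\ot n}$ defines the operation
$(x_1,\dots,x_n)\mapsto\sum(u_1x_1)\cdots(u_nx_n)$ on $\F$. Evaluation on $n$
distinct indeterminates identifies $U^{\ot n}$ with the expressions multilinear
in them. The submodule $U_+^{\ot n}$ consists of those which vanish when any one
argument is $1$. Substituting elements of $\F$ for the indeterminates is a
$U$-linear algebra map, so identities between operations can be checked on
indeterminates.

A series $\phi=\sum\hbar^n\phi_n\in U^{\ot2}[[\hbar]]$ with $\phi_0=1\ot1$
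defines a product $x*y=\phi(x,y)$ on $\F[[\hbar]]$. We call $\phi$ a
\emph{twistor} if $*$ is associative with unit $1$. Associativity is the usual
equation $(\Delta\ot id)(\phi)\phi^{12}=(id\ot\Delta)(\phi)\phi^{23}$, and for
$A=TP$ a twistor is a star-product. The following is Xu's version
\cite{X1,X2} of Drinfeld's twisting.

\begin{thmA}
Let $\phi$ be a twistor. Give $H=U[[\hbar]]$ its usual product and co-unit, and
give $R_\hbar$ the product $*$. Then the formulas
\[
\alpha_\hbar(r)a=r*a,\qquad \beta_\hbar(r)a=a*r,\qquad
u(a*b)=\sum u'a*u''b,
\]
where $\Delta_\hbar u=\sum u'\ot u''$, define a quantum groupoid.
\end{thmA}
\begin{proof}
By associativity, $\alpha_\hbar$ is a homomorphism, $\beta_\hbar$ is an
anti-homomorphism, their images commute, and
\[
\Phi_n:C^n\to U^{\ot n}[[\hbar]],\qquad
u_1\ot\cdots\ot u_n\mapsto u_1a_1*\cdots*u_na_n,
\]
is well defined. It is the identity modulo $\hbar$, hence bijective by
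Lemma~\ref{lem:nak}. So $\Delta_\hbar$ is well defined, reduces to $\Delta$, and
sends $1$ to $1\ot1$. After applying $\Phi_2$ or $\Phi_3$, the bimodule
property, coassociativity and the two conditions (\ref{eq:compat}) become the
identities
\begin{align*}
r*u(a*b)*s&=\textstyle\sum(r*u'a)*(u''b*s),\\
u((a*b)*c)&=u(a*(b*c)),\\
u((a*r)*b)&=u(a*(r*b)),\\
uv(a*b)&=\textstyle\sum u(v'a*v''b)=\sum u'v'a*u''v''b.
\end{align*}
Finally $\epsilon(r\cdot u\cdot s)=r*\epsilon(u)*s$, and setting $a=1$ or $b=1$
in the definition of $\Delta_\hbar$ gives the co-unit axioms.
\end{proof}

\section{Quantum groupoids and their classical limits}

A Lie algebroid structure on $A^*$ is the same as a derivation $\delta$ of
$\Gamma(\wedge^\bullet A)$ of degree $1$ with $\delta^2=0$. The pair $(A,A^*)$
is a \emph{Lie bialgebroid} \cite{MX,KS} if
\begin{equation}\label{eq:bi}
\delta[X,Y]=[\delta X,Y]+[X,\delta Y],\qquad X,Y\in\Gamma(A).
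\end{equation}
It induces on $P$ the Poisson bracket $(r,s)\mapsto\rho(\delta r)s$.

Let $H$ be any quantum groupoid. A bar will denote reduction modulo $\hbar$.

\begin{lem}\label{lem:flat}
The $k[[\hbar]]$-modules $C^n$ are torsion free.
\end{lem}
\begin{proof}
Write $\Gamma(S^mA)=R^{l_m}\bar e_m$ with $\bar e_m$ an idempotent matrix, and
lift it to an idempotent matrix $e_m$ over $R_\hbar$. The left module
$R_\hbar^{l_m}e_m$ is projective, so its map to $U$ lifts to $H$. By
Lemma~\ref{lem:nak}, $H$ is the completed direct sum of these modules. Thus
$C^{n+1}$ is the completed direct sum of the $(C^n)^{l_m}e_m$, and the claim
follows by induction.
\end{proof}

The tensor algebra $C=\bigoplus C^n$ carries the cobar differential
\[
dz=-1\ot z-\sum_{i=1}^n(-1)^i\Delta_iz+(-1)^nz\ot1,\qquad z\in C^n,
\]
where $\Delta_i$ is $\Delta_\hbar$ applied to the $i$-th factor. It is a graded
derivation, and $d^2=0$ because $\Delta_\hbar$ is coassociative and
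$\Delta_\hbar1=1\ot1$. In degrees $0$ and $1$,
\[
dr=\alpha_\hbar r-\beta_\hbar r,\qquad du=\Delta_\hbar u-u\ot1-1\ot u.
\]
For $r\in R$ and $X\in\Gamma(A)$, both $dr$ and $dX$ are divisible by $\hbar$.
The \emph{classical limit} of $H$ is defined in \cite{X1} by
\begin{equation}\label{eq:limit}
\delta r=\overline{\hbar^{-1}dr},\qquad
\delta X=(1-\sigma)\,\overline{\hbar^{-1}dX}.
\end{equation}

We need one classical fact about the undeformed complex
$\bar C=\bigoplus U^{\ot n}$, the Hochschild--Kostant--Rosenberg theorem
\cite[Theorem 1.2]{C}: skew-symmetrization
$\Gamma(\wedge^\bullet A)\to\bar C$ induces an isomorphism onto the cohomology.
Since $d(XY)=X\ot Y+Y\ot X$ in $\bar C$, this identifies the cohomology algebra
with $\Gamma(\wedge^\bullet A)$, the class of $X_1\ot\cdots\ot X_n$ being
$X_1\wedge\cdots\wedge X_n$. Coboundaries of degree $2$ are symmetric, so the
class of a $2$-cocycle $z$ is $(1-\sigma)z$.

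\begin{thmB}
The formulas (\ref{eq:limit}) define a Lie bialgebroid $(A,A^*)$. Its Poisson
bracket on $P$ is $\overline{\hbar^{-1}(r*s-s*r)}$, where $*$ is the product of
$R_\hbar$.
\end{thmB}
\begin{proof}
Lift a cocycle $\bar z\in\bar C$ to $z\in C$ and write $dz=\hbar w$. By
Lemma~\ref{lem:flat}, $w$ is unique and $dw=0$. Define the Bockstein operator
by $\delta[\bar z]=[\bar w]$. It is well defined: another lift changes $w$ by a
coboundary, and a coboundary lifts to a coboundary. It is a derivation of
$\Gamma(\wedge^\bullet A)$ because $d$ is a derivation, and $\delta^2=0$ because
$w$ is a closed lift of $\bar w$. In degrees $0$ and $1$ it is given by
(\ref{eq:limit}).

By (\ref{eq:compat}), $H$ acts on $C^2$ from the left through $\Delta_\hbar$.
This action commutes with right multiplication in either factor. Hence
\[
L_uz=\Delta_\hbar(u)z-z(u\ot1+1\ot u)
\]
satisfies $[L_u,L_v]=L_{uv-vu}$. Since $du=L_u(1\ot1)$, we get
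\[
d(XY-YX)=L_X\,dY-L_Y\,dX,
\]
with the products taken in $H$. Now $XY-YX$ is a lift of $[X,Y]$, and modulo
$\hbar$ we have $L_X(u\ot v)=[X,u]\ot v+u\ot[X,v]$. Dividing by $\hbar$,
reducing and applying $1-\sigma$ gives (\ref{eq:bi}).

Finally,
$[\alpha_\hbar r-\beta_\hbar r,\alpha_\hbar s]=\alpha_\hbar(r*s-s*r)$. Dividing
by $\hbar$ and reducing gives the last assertion, since
$[\delta r,s]=\rho(\delta r)s$.
\end{proof}

\noindent{\bf Example 3.1}
Let $H$ come from a twistor with
$\phi_1-\sigma\phi_1=\Lambda\in\Gamma(\wedge^2A)$. Then $(dr)a=r*a-a*r$, and
\[
\Phi_2(dX)=X(a*b)-Xa*b-a*Xb=\hbar\,(\mathrm{ad}_X\phi_1)(a,b)+O(\hbar^2).
\]
So $(\delta r)a=\Lambda(r,a)$ and $\delta X=[X,\Lambda]$. We abbreviate this as
$\delta=[\,\cdot\,,\Lambda]$.

\section{Quantization of regular triangular Lie bialgebroids}

A Lie bialgebroid is \emph{triangular} if $\delta=[\,\cdot\,,\Lambda]$ for some
$\Lambda\in\Gamma(\wedge^2A)$ with $[\Lambda,\Lambda]=0$, and \emph{regular} if
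$\Lambda$ has constant rank. (The opposite sign convention replaces $\Lambda$
by $-\Lambda$.) A \emph{quantization} is a quantum groupoid having it as
classical limit. By Theorem~A and Example~3.1, it suffices to find a twistor
with $\phi_1=\Lambda/2$. Nothing else from Section~3 is used below.

We start with the usual reduction \cite{D1,X2}. The map $\Lambda^\#:A^*\to A$
preserves brackets \cite{MX} and has constant rank. Its image $B$ is therefore
a Lie subalgebroid, and $\Lambda$ is a nondegenerate section of $\wedge^2B$.
The map $UB\to UA$ takes twistors to twistors. So we may assume that $\Lambda$
is nondegenerate.

Write $\{a,b\}=\Lambda(a,b)=\sum\Lambda^{ij}(e_ia)(e_jb)$ in a local frame
$(e_i)$, and define $\omega\in\Gamma(\wedge^2A^*)$ by
$\sum_j\omega(e_i,e_j)\Lambda^{lj}=\delta_i^l$. As on a manifold,
$[\Lambda,\Lambda]=0$ means that $\{\,,\}$ satisfies the Jacobi identity on
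$\F$, and also that $\omega$ is closed for the Lie algebroid differential $d_A$.

\begin{lem}\label{lem:kappa}
The form $\omega$ extends to a skew-symmetric $R$-bilinear form
$\kappa:U_+\times U_+\to R$ such that
\begin{equation}\label{eq:inv}
\rho(X)\kappa(u,v)=\kappa(Xu,v)+\kappa(u,Xv),\qquad X\in\Gamma(A).
\end{equation}
\end{lem}
\begin{proof}
The space of jets $J=\Hom_R(U,R)$ is a $U$-module by
$(Xj)(u)=\rho(X)j(u)-j(Xu)$. We recall the formal Poincar\'e lemma for
$J$-valued forms on $A$ (cf.\ \cite{R,NT}). Say that a $q$-form has weight
$\ge m$ if its values vanish on elements of $U$ of order $<m-q$. This filtration
is complete and is preserved by $d_A$. On the graded piece
$\bigoplus_q\Gamma(\wedge^qA^*\ot S^{m-q}A^*)$ only the term $-j(Xu)$ survives.
There $d_A$ is minus the de Rham differential of polynomial forms on the fibres
of $A$, which is exact for $m>0$ by contraction with the Euler field. By
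successive approximation, a closed form of weight $\ge m>0$ has a primitive of
weight $\ge m$.

Since $X\epsilon=0$, the $J$-valued $2$-form $\omega\epsilon$ is closed, and it
has weight $\ge2$. So there is a $1$-form $\theta$ with $\theta_X(1)=0$ and
\[
X\theta_Y-Y\theta_X-\theta_{[X,Y]}=\omega(X,Y)\,\epsilon .
\]
Evaluation at $1$ gives $\theta_X(Y)-\theta_Y(X)=\omega(X,Y)$. On $U_+$ the
right side vanishes, which says that
\[
X(j,r)=(Xj+r\theta_X,\ \rho(X)r)
\]
makes $\Hom_R(U_+,R)\oplus R$ a $U$-module. For $u\in U_+$, define $\theta_u$ by
$u(0,1)=(\theta_u,0)$. This extends $X\mapsto\theta_X$, is $R$-linear in $u$, and
satisfies $\theta_{Xu}=X\theta_u$. Hence $\kappa(u,v)=\theta_u(v)-\theta_v(u)$
has the required properties.
\end{proof}

Reserve two indeterminates $f,g$, and let $\F_0\subset\F$ be the subalgebra not
involving them. On $\F_0\cdot U_+f\cdot U_+g\cong\F_0\ot U_+\ot U_+$, define a
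contraction
\[
\langle x\,(uf)(vg)\rangle=\kappa(u,v)\,x .
\]
It changes sign when $f$ and $g$ are exchanged, and it commutes with
substitutions within $\F_0$. It is $\F_0$-linear, and it is $U$-linear by
(\ref{eq:inv}). Therefore, for the product defined by any series $\phi$,
\begin{equation}\label{eq:pull}
\langle y\rangle*x=\langle y*x\rangle,\qquad
x*\langle y\rangle=\langle x*y\rangle\qquad(x\in\F_0[[\hbar]]).
\end{equation}
Put $p(u)=\sum\kappa(u,e_j)\Lambda^{lj}e_l$. Since $\kappa$ extends $\omega$,
this is an $R$-linear \emph{projection} of $U_+$ onto $\Gamma(A)$. By
definition,
\begin{equation}\label{eq:p}
\langle\{f,a\}\,(ug)\rangle=p(u)a=-\langle(uf)\,\{g,a\}\rangle .
\end{equation}
We write $p_i$ for $p$ acting on the $i$-th factor of $U_+^{\ot n}$.

Let $\phi\in1\ot1+\hbar\,U_+^{\ot2}[[\hbar]]$. Its product has unit $1$ but need
not be associative. Set $D_fx=(f*x-x*f)/\hbar$, and let a dot denote
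$d/d\hbar$.

\begin{pro}\label{pro:solve}
There is such a $\phi$, with $\phi_1=\Lambda/2$ and $\phi_2$ symmetric,
satisfying
\begin{equation}\label{eq:ode}
2\,\dot\phi(a,b)=\langle D_fa*D_gb\rangle .
\end{equation}
\end{pro}
\begin{proof}
Put $\psi_n=(1-\sigma)\phi_n$, so that $\psi_1=\Lambda$. The coefficient of
$\hbar^{n-1}$ in (\ref{eq:ode}) reads
\[
2n\,\phi_n(a,b)=\sum_{\substack{i+j+l=n+1\\ i\ge0,\ j,l\ge1}}
\bigl\langle\phi_i\bigl(\psi_j(f,a),\psi_l(g,b)\bigr)\bigr\rangle .
\]
For $n=1$ it holds by (\ref{eq:p}). For $n\ge2$, the unknown $\phi_n$ occurs on
the right only for $(i,j,l)=(0,1,n)$ and $(0,n,1)$. By (\ref{eq:p}) and the
skew-symmetry of $\psi_n$, these two terms are $p_1\psi_n$ and $p_2\psi_n$. So
we must solve
\begin{equation}\label{eq:rec}
(2n-K)\phi_n=Q_n,\qquad K=(p_1+p_2)(1-\sigma),
\end{equation}
where $Q_n$ is the sum of the other terms. It depends only on
$\phi_1,\dots,\phi_{n-1}$, and it lies in $U_+^{\ot2}$ because it vanishes for
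$a=1$ and for $b=1$.

The operators $p_1+p_2$ and $1-\sigma$ commute and are diagonalizable, with
eigenvalues among $0,1,2$ and $0,2$ respectively. Hence $K(K-2)(K-4)=0$, and
$2n-K$ is invertible for $n\ge3$. For $n=2$ we have
$Q_2(a,b)=\frac12\langle\{\{f,a\},\{g,b\}\}\rangle$. This is symmetric in $a,b$,
since both $\kappa$ and the bracket are skew. So $KQ_2=0$, and we take
$\phi_2=Q_2/4$.
\end{proof}

\begin{pro}\label{pro:assoc}
The series $\phi$ of Proposition~\ref{pro:solve} is a twistor.
\end{pro}
\begin{proof}
Introduce the associator and the defect in the Leibniz rule:
\begin{align*}
T(a,b,c)&=(a*b)*c-a*(b*c),\\
E_f(a,b)&=D_f(a*b)-D_fa*b-a*D_fb .
\end{align*}
Since $1$ is a unit, $T\in\hbar\,U_+^{\ot3}[[\hbar]]$. Expanding the commutators
gives
\begin{equation}\label{eq:E}
\hbar E_f(a,b)=-T(f,a,b)+T(a,f,b)-T(a,b,f).
\end{equation}
As $\phi_2$ is symmetric, $D_f=\{f,\cdot\,\}+O(\hbar^2)$. The Leibniz and Jacobi
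identities for $\{\,,\}$ then show that
\begin{equation}\label{eq:low}
E_f=O(\hbar^2),\qquad \mathrm{Alt}\,T=O(\hbar^4).
\end{equation}
Here $\mathrm{Alt}\,T$ is the alternating sum over all orders of the arguments.
It equals the Jacobiator of the commutator
$a*b-b*a=\hbar\{a,b\}+O(\hbar^3)$.

Differentiate $T$, using (\ref{eq:ode}) and (\ref{eq:pull}):
\begin{align*}
2\dot T(a,b,c)
=\bigl\langle&(D_fa*D_gb)*c+D_f(a*b)*D_gc\\
&-D_fa*D_g(b*c)-a*(D_fb*D_gc)\bigr\rangle\\
=\bigl\langle&T(D_fa,D_gb,c)+T(D_fa,b,D_gc)+T(a,D_fb,D_gc)\\
&+E_f(a,b)*D_gc-D_fa*E_g(b,c)\bigr\rangle .
\end{align*}
Suppose $T\ne0$, with lowest term $\hbar^nT_n$, and compare the coefficients of
$\hbar^{n-1}$. The left side gives $2nT_n\neq0$. In the last expression the
three terms containing $T$ contribute nothing, and the other two are
$O(\hbar^2)$ by (\ref{eq:low}). Hence $n\ge3$. Evaluating these two terms by
(\ref{eq:E}) and (\ref{eq:p}), we find
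\begin{equation}\label{eq:six}
\begin{split}
2n\,T_n(a,b,c)={}&p_3\bigl[T_n(c,a,b)-T_n(a,c,b)+T_n(a,b,c)\bigr]\\
+{}&p_1\bigl[T_n(a,b,c)-T_n(b,a,c)+T_n(b,c,a)\bigr].
\end{split}
\end{equation}
In every term, $p_1$ acts on the operator applied to $a$, and $p_3$ on the one
applied to $c$.

Choose a point of $P$ where the value $t$ of $T_n$ is nonzero. Thus
$t\in V^{\ot3}$, where $V$ is the fibre of
$U_+\cong\bigoplus_{m\ge1}\Gamma(S^mA)$ at that point. Give $V$ an inner product
for which the projection $p$ is orthogonal. On $V^{\ot3}$, permutations of the
factors are then isometries, and $p_1,p_3$ are orthogonal projections. So
(\ref{eq:six}) expresses $2nt$ as a sum of six vectors of norm at most $\|t\|$.

Since $n\ge3$, the triangle inequality forces $n=3$, and its equality case
forces all six vectors to equal $t$. An orthogonal projection fixes any vector
whose norm it preserves. The two middle terms in the brackets therefore show
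that $t$ changes sign under the transpositions $(23)$ and $(12)$. So $t$ is
totally skew, and $6t=\mathrm{Alt}\,t=0$ by (\ref{eq:low}). This contradiction
proves that $T=0$.
\end{proof}

Propositions \ref{pro:solve} and \ref{pro:assoc} provide a twistor with
$\phi_1=\Lambda/2$. Together with Theorem~A and Example~3.1, this proves

\begin{thmC}
Every regular triangular Lie bialgebroid is the classical limit of a quantum
groupoid.
\end{thmC}

\noindent{\bf Remark.} (1) The only choice made is that of $\kappa$. Once it is
fixed, $\phi_2(a,b)=\frac18\langle\{\{f,a\},\{g,b\}\}\rangle$, and
(\ref{eq:rec}) determines all higher terms. For an abelian Lie algebra one may
let $\kappa$ vanish whenever one argument is a monomial of degree $\ge2$. The
solution is then the Moyal twistor $e^{\hbar\Lambda/2}$.

(2) For $A=TP$ we recover the existence of star-products on symplectic and
regular Poisson manifolds \cite{DL,F}. When $P$ is a point, we recover
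Drinfeld's quantization of triangular $r$-matrices \cite{D1}.

(3) Regularity is used to invert $\Lambda$ on its image. The argument does not
cover the non-regular case treated in \cite{C}, nor Xu's conjecture \cite{X1}
for arbitrary Lie bialgebroids.

\end{document}
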